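\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\KB}{\mathcal{KB}^\infty}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\e}{\varepsilon}
\renewcommand{\a}{\alpha}

\begin{document}

\title[Two classes of intersection bodies]
{Generalized cosine transforms and the gap between two classes of intersection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 44A12; Secondary 52A38, 42A82}
\keywords{Cosine transforms, Radon transforms, intersection bodies, Bohr sets}

\begin{abstract}
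Rubin's classes $\K_{\a,n}$ of star bodies in $\bbr^n$ are defined by generalized cosine transforms. For integer $\a$ they consist of Koldobsky's $\a$-intersection bodies and contain Zhang's class. We prove that for $1<\a<n-1$, and for no other $\a\in(0,n)$, the class $\K_{\a,n}$ is at infinite distance from Zhang's class and its natural extension to real $\a$. This holds in each fixed dimension, both in the Banach--Mazur sense and in the sense of volume. Among the members of $\K_{\a,n}$ lying between the unit ball and its $R$-th dilate, the supremum of the Banach--Mazur distance is exactly $R$. We also show that the slicing inequality fails in $\K_{\a,n}$ for every $\a>1$, and we find the sharp power of $R$ by which it fails.
\end{abstract}

\maketitle

\section{Introduction}

Lutwak's intersection bodies \cite{Lu} have two well-known extensions to sections of codimension $k$. One is due to Zhang \cite{Z}. It uses the dual spherical Radon transform and governs the lower dimensional Busemann--Petty problem; we denote this class by $\Z_{k,n}$. The other is Koldobsky's class of $k$-intersection bodies, which contains $\Z_{k,n}$ \cite{K1}. Rubin \cite{R1} included Koldobsky's classes in a family $\K_{\a,n}$, depending on a real parameter and defined by the generalized cosine transforms. He characterized its members by positive definiteness and by approximation with smooth bodies, and he derived the inclusion $\Z_{k,n}\subset\K_{k,n}$ from identities for Radon transforms. See \cite{R2} for further developments.

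How much larger the second class is depends on how well its members can be approximated by ellipsoids. Grinberg and Zhang \cite{GZ} showed that $\Z_{k,n}$ is the closure of the set of $k$-radial sums of ellipsoids; the case $k=1$ is due to Goodey and Weil \cite{GW}. The class $\K_{\a,n}$ has the same description if $0<\a\le1$ or $n-1\le\a<n$; see \cite{KKYY} and \cite[Section 5]{Mi2}. Koldobsky asked whether $\Z_{k,n}=\K_{k,n}$ for the remaining integers $k$. E.~Milman found many structural similarities between the two classes \cite{Mi1} and then gave a negative answer \cite{Mi2}: for $2\le k\le n-2$ there is a smooth body of revolution in $\K_{k,n}\setminus\Z_{k,n}$. This is the closest earlier result. It leaves open the possibility that the classes agree up to a constant. For convex bodies they do, with a constant depending only on $k$, by a theorem of Kalton and Koldobsky \cite{KK}; see \cite{K2}.

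We show that for star bodies they do not, even if the constant may depend on $n$. Zhang's class has a natural extension $\Z_{\a,n}$ to real $\a$, which contains all limits of $\a$-radial sums of ellipsoids. With $B$ denoting the Euclidean unit ball, our results are as follows.

1. Let $1<\a<n-1$ and $R>1$. The supremum of the Banach--Mazur distance from $K$ to $\Z_{\a,n}$, over all $K\in\K_{\a,n}$ with $B\subset K\subset RB$, equals $R$. In other words, the whole of Zhang's class may approximate $K$ no better than one ball. The same is true of the outer volume ratio (Theorem \ref{cover}, Corollary \ref{dist}).

2. Let $1<\a<n$, $0<\beta<n-1$ and $\e>0$. There is $K\in\K_{\a,n}$ with $\vol_n(K\cap L)\le\e\vol_n(K\cup L)$ for \emph{every} $L\in\Z_{\beta,n}$ (Theorem \ref{overlap}).

3. Let $1<\a<n$, $2\le m\le n-1$ and $\e>0$. For large $R$ there is $K\in\K_{\a,n}$, $B\subset K\subset RB$, whose $m$-dimensional central sections have at most $1+\e$ times the volume of those of $B$, while $\vol_nK\ge R^{n-m-\e}\vol_nB$. The exponent $n-m$ is best possible (Theorem \ref{sections}).

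It follows that $\K_{\a,n}$ can be generated by finitely many bodies if and only if $\a\le1$ or $\a\ge n-1$ (Theorem \ref{range}).

After fixing notation in Section 2, we carry out the analytic work in Section 3, where two kinds of functions on the sphere are constructed. The first is a sum of random caps. Random points, tail estimates and nets have been used before to produce examples in slicing problems, for instance by Klartag and Koldobsky \cite{KlK}. The second comes from a random Bohr set of large rank. Bohr sets and the greedy selection of dissociated frequencies are standard in additive combinatorics; the selection in Lemma \ref{count} is modelled on arguments from inverse Littlewood--Offord theory \cite{TV}. The geometric statements are derived in Section 4.

\section{Preliminaries}

\subsection{Generalized cosine transforms}

Throughout, $n\ge3$ and $0<\a<n$. We write $d\theta$ for the invariant probability measure on $S^{n-1}$, $\D_e$ for the space of even $C^\infty$ functions on $S^{n-1}$, and $G_{n,i}$ for the Grassmannian of $i$-dimensional subspaces of $\bbr^n$. A \emph{body} is an origin-symmetric star body $K$ with positive continuous radial function $\rho_K$, and $\|\cdot\|_K$ is its Minkowski functional. It is \emph{smooth} if $\rho_K\in\D_e$. Limits of bodies are taken in the radial metric, and the $\a$-radial sum of $K$ and $L$ has radial function $(\rho_K^\a+\rho_L^\a)^{1/\a}$. We put
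\[
V(K)=\frac{\vol_nK}{\vol_nB}=\int_{S^{n-1}}\rho_K^n\,d\theta .
\]

The generalized cosine transform is defined for $\operatorname{Re}a>0$ by
\begin{equation}\label{cos}
(M^af)(u)=\frac{\pi^{1/2}\,\Gamma((1-a)/2)}{\Gamma(n/2)\,\Gamma(a/2)}
\int_{S^{n-1}}f(\theta)|\theta\cdot u|^{a-1}\,d\theta .
\end{equation}
For $f\in\D_e$ it extends analytically to all $a\ne1,3,5,\dots$. We abbreviate
\[
F=M^{1-n+\a}.
\]
This operator is continuous on $\D_e$, commutes with rotations, and is inverse to $M^{1-\a}$. Moreover, $F1$ is a positive constant, and
\begin{equation}\label{ft}
\big(|x|^{-\a}f(x/|x|)\big)^\wedge(y)=2^{n-\a}\pi^{n/2}\,|y|^{\a-n}(Ff)(y/|y|),\qquad f\in\D_e,
\end{equation}
where $\hat g(y)=\int g(x)e^{-ix\cdot y}dx$; see \cite[Sections 3.1 and 4.1]{R1}.

A body $K$ belongs to $\K_{\a,n}$ if $\rho_K^\a=M^{1-\a}\mu$ for some nonnegative even measure $\mu$. The subclass $\KB_{\a,n}$ consists of the smooth bodies $K$ with $\rho_K^\a=M^{1-\a}\rho_L^{n-\a}$ for some body $L$. Equivalently, it consists of the smooth bodies with $F\rho_K^\a>0$.

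\begin{theorem}[{\cite[Theorems 4.5, 4.6, 4.9]{R1}}]\label{rubin}
The class $\K_{\a,n}$ is the closure of $\KB_{\a,n}$. A body $K$ belongs to it if and only if the distribution $\|\cdot\|_K^{-\a}$ is positive definite. For $\a=k$ an integer, $\K_{k,n}$ is the class of $k$-intersection bodies, and $\KB_{k,n}$ is the class of smooth $k$-intersection bodies of star bodies.
\end{theorem}

\subsection{Weighted Radon transforms and Zhang's class}

Write $\a=k+\gamma$, where $k$ is an integer and $0\le\gamma<1$. For $\xi\in G_{n,n-k}$ and $u\in S^{n-1}\cap\xi$, let $\mu_{\xi,u}$ be the probability measure on $S^{n-1}\cap\xi$ with density proportional to $|\theta\cdot u|^{-\gamma}$. These measures form a single $SO(n)$-orbit, which we denote by $\M_\a$.

\begin{definition}
A body $L$ belongs to $\Z_{\a,n}$ if there is a finite nonnegative measure $\nu$ on the set of pairs $(\xi,u)$ such that
\begin{equation}\label{zhang}
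\int_{S^{n-1}}f\rho_L^\a\,d\theta=\int\Big(\int f\,d\mu_{\xi,u}\Big)d\nu(\xi,u),\qquad f\in C(S^{n-1}).
\end{equation}
\end{definition}

For $\gamma=0$ this says that $\rho_L^k$ is the dual Radon transform of a nonnegative measure on $G_{n,n-k}$, which is Zhang's definition. Taking $f=1$ in \eqref{zhang} and using H\"older's inequality, we see that the total mass of $\nu$ satisfies
\begin{equation}\label{mass}
\|\nu\|=\int_{S^{n-1}}\rho_L^\a\,d\theta\le V(L)^{\a/n}.
\end{equation}

\begin{lemma}\label{basic}
{\rm(i)} The class $\Z_{\a,n}$ contains $B$ and is closed under invertible linear maps, $\a$-radial sums and limits.

{\rm(ii)} $\Z_{\a,n}\subset\K_{\a,n}$, with equality if $\a\le1$ or $\a\ge n-1$.

{\rm(iii)} If $\a<n-1$, then each $\mu\in\M_\a$ is an average of members of $\M_{n-2+\gamma}$. It gives mass at most $C\delta^{n-1-\a}$ to any cap of radius $\delta$.
\end{lemma}

\begin{proof}
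Let $d_\xi x$ be the Lebesgue measure on $\xi$. By polar coordinates, \eqref{zhang} means that $\|x\|_L^{-\a}dx$ is a nonnegative mixture of the measures $|x\cdot u|^{-\gamma}d_\xi x$ on $\bbr^n$. An invertible linear map takes each of them to a multiple of another, and the factor is bounded for a fixed map. This gives linear invariance. The invariant $\nu$ gives the ball, and closedness follows from \eqref{mass} and weak compactness. Thus (i) holds.

The measure $|x\cdot u|^{-\gamma}d_\xi x$ is the tensor product of the Dirac measure on $\xi^\perp$, the constant $1$ on $\xi\cap u^\perp$, and $|t|^{-\gamma}$ on $\bbr u$. All three are positive definite, so the inclusion in (ii) follows from Theorem \ref{rubin}. For $\a\le1$ the two definitions coincide, by \eqref{cos} and the fact that $M^0$ is a positive multiple of the Minkowski--Funk transform. For $\a\ge n-1$ the measure $\mu_{\xi,u}$ is carried by $\pm u$, so every body is in $\Z_{\a,n}$.

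In (iii) we have $\dim\xi\ge2$, so the uniform measure on $S^{n-1}\cap\xi$ is an average of uniform measures on great circles. On almost every such circle, $|\theta\cdot u|^{-\gamma}$ is a multiple of $|\theta\cdot u'|^{-\gamma}$, where $u'$ is a point of the circle. This proves the first claim. The second holds because the integral of $|\theta\cdot u|^{-\gamma}$ over a cap of radius $\delta$ in the $(n-k-1)$-dimensional sphere is at most $C\delta^{n-k-1-\gamma}$.
\end{proof}

By (i), the Banach--Mazur distance from a body $K$ to this class is
\[
d(K,\Z_{\a,n})=\inf\{t\ge1:\ L\subset K\subset tL\ \text{ for some }L\in\Z_{\a,n}\}.
\]

\section{Two constructions on the sphere}

\subsection{Random caps}

In this subsection $1<\a<n-1$ and $\delta>0$ is small. Positive constants $c,C$ do not depend on $\delta$, on points of the sphere, or on $\mu\in\M_\a$. Fix $\psi\in C^\infty(\bbr)$ with $0\le\psi\le1$, $\psi=1$ on $(-\infty,1]$, and $\psi=0$ on $[4,\infty)$. For $z\in S^{n-1}$ put
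\[
\psi_z(\theta)=\psi\Big(\frac{1-(\theta\cdot z)^2}{\delta^2}\Big),\qquad
\varphi_z(\theta)=\psi\Big(4\,\frac{1-(\theta\cdot z)^2}{\delta^2}\Big).
\]
Both functions are even and supported within Euclidean distance $3\delta$ of $\pm z$, and $\psi_z=1$ on the support of $\varphi_z$.

\begin{lemma}\label{kernel}
For fixed $f\in\D_e$ and all $u,z\in S^{n-1}$,
\[
|F(f\psi_z)(u)|\le C\,w_u(z),\qquad w_u(z)=\delta^{\a-1}\big(1+|u\cdot z|/\delta\big)^{\a-n}.
\]
\end{lemma}

\begin{proof}
Choose coordinates so that $z=e_n$, and write $x=(x',x_n)$. If $|u'|\le1/2$, then $|\theta\cdot u|\ge1/2$ on the support of $\psi_z$. Hence \eqref{cos} remains valid at $a=1-n+\a$ by analytic continuation. It gives the bound $C\delta^{n-1}\le Cw_u(z)$.

Now let $|u'|>1/2$. The extension of $f\psi_z$ that is homogeneous of degree $-\a$ equals $|x_n|^{-\a}G(x'/(\delta x_n))$, where
\[
G(y)=(1+\delta^2|y|^2)^{-\a/2}\,
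f\Big(\frac{(\delta y,1)}{\sqrt{1+\delta^2|y|^2}}\Big)\,
\psi\Big(\frac{|y|^2}{1+\delta^2|y|^2}\Big).
\]
The function $G$ is supported in $\{|y|\le3\}$, and each of its derivatives is bounded uniformly in $\delta$ and $z$. We compute the Fourier transform in \eqref{ft} by integrating first in $x'$ and then substituting $t=\delta x_n$. This gives
\[
F(f\psi_z)(u)=c\,\delta^{\a-1}\int_\bbr|t|^{n-1-\a}\,\hat G(tu')\,e^{-itu_n/\delta}\,dt .
\]
(To justify the computation, truncate to $|x_n|\le T$; the Fourier transforms converge locally uniformly on $\{u'\neq0\}$ as $T\to\infty$.) The functions $t\mapsto\hat G(tu')$ form a bounded subset of the Schwartz space. For $g$ in such a set and $b>0$, the Fourier transform of $|t|^bg(t)$ at $s$ is $O((1+|s|)^{-1-b})$. For $|s|>1$ this is seen by cutting the integral smoothly at $|t|=1/|s|$ and integrating by parts in the outer piece. Taking $b=n-1-\a$ completes the proof.
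\end{proof}

We shall use the following form of Freedman's inequality \cite{Fr}. Let $X_1,\dots,X_N$ be adapted to a filtration, and let $\mathbb E_{i-1}$ denote conditional expectation given the past at step $i$. If $|X_i|\le A_1$ and $\mathbb E_{i-1}|X_i|\le A_2$, then
\begin{equation}\label{freed}
\mathbb P\Big(\Big|\sum_{i=1}^N(X_i-\mathbb E_{i-1}X_i)\Big|\ge t\Big)
\le2\exp\Big(-\frac{t^2}{2A_1(NA_2+t)}\Big).
\end{equation}

\begin{theorem}\label{caps}
Let $1<\a<n-1$, $\e>0$, and $f_0,f_1,f_2\in\D_e$ with $f_1,f_2\ge0$. There are $h,W\in\D_e$ such that $0\le h\le1$, $W\ge0$, $h=1$ on the support of $W$, and
\begin{gather}
\int h\,d\theta\le\e,\qquad \max_{S^{n-1}}|F(f_0h)|\le\e,\label{c1}\\
\int Wf_1\,d\mu\le\int f_1\,d\mu+\e\quad\text{for all }\mu\in\M_\a,\label{c2}\\
\int Wf_2\,d\theta\ge\int f_2\,d\theta-\e.\label{c3}
\end{gather}
\end{theorem}

\begin{proof}
Fix $\kappa>0$ with $3\kappa<\a-1$ and $2\kappa<n-1-\a$. Let $N=\lfloor\delta^{-\a-\kappa}\rfloor$, so that $N\delta^{n-1}\to0$ as $\delta\to0$. Take independent uniformly distributed points $z_1,\dots,z_N\in S^{n-1}$. Put $\chi_i=1$ if $|z_i\pm z_j|>6\delta$ for all $j<i$ and both signs, and $\chi_i=0$ otherwise. With $\sigma=\int\varphi_z\,d\theta\ge c\delta^{n-1}$, define
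\[
h=\sum_{i=1}^N\chi_i\psi_{z_i},\qquad
W=\frac1{N\sigma}\sum_{i=1}^N\chi_i\varphi_{z_i},\qquad
W_0=\frac1{N\sigma}\sum_{i=1}^N\varphi_{z_i}.
\]
The nonzero terms of $h$ have disjoint supports. Hence $0\le h\le1$, $h=1$ on the support of $W$, and $\int h\,d\theta\le CN\delta^{n-1}$. We show that the other three inequalities hold with probability tending to $1$ as $\delta\to0$.

STEP 1. Fix $u\in S^{n-1}$. We have $w_u\le\delta^{\a-1}$ and, since $n-\a>1$, also $\int w_u(z)\,dz\le C\delta^\a$. Apply \eqref{freed} to $w_u(z_i)$ and to $X_i=\chi_iF(f_0\psi_{z_i})(u)$. By Lemma \ref{kernel}, in both cases we may take $A_1=C\delta^{\a-1}$ and $A_2=C\delta^\a$. With $t=\delta^\kappa$ we find that, outside an event of probability at most $4\exp(-c\delta^{-(\a-1-3\kappa)})$,
\begin{equation}\label{two}
\sum_{i=1}^Nw_u(z_i)\le C\delta^{-\kappa},\qquad
\Big|\sum_{i=1}^N(X_i-\mathbb E_{i-1}X_i)\Big|\le\delta^\kappa .
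\end{equation}
Let $U_i$ be the set of points within distance $6\delta$ of some $\pm z_j$, $j<i$. Then
\[
\mathbb E_{i-1}X_i=\int_{S^{n-1}}F(f_0\psi_z)(u)\,dz-\int_{U_i}F(f_0\psi_z)(u)\,dz .
\]
The function $\int\psi_z\,dz$ is a constant of order $\delta^{n-1}$, so the first term is $O(\delta^{n-1})$. Within distance $6\delta$ of $\pm z_j$ we have $w_u\le Cw_u(z_j)$. Thus the second term is at most $C\delta^{n-1}\sum_jw_u(z_j)$ in absolute value. Now \eqref{two} yields
\[
|F(f_0h)(u)|\le\delta^\kappa+CN\delta^{n-1-\kappa}\le\delta^\kappa+C\delta^{n-1-\a-2\kappa}.
\]
Since $F$ is continuous on $\D_e$, there is a fixed $l$ such that $\|F(f_0h)\|_{C^1}\le C\delta^{-l}$ for every choice of the points. A $\delta^{l+1}$-net of $S^{n-1}$ has polynomial size in $1/\delta$. A union bound over this net gives \eqref{c1}.

STEP 2. Fix $\mu\in\M_\a$ and put $Y_i=(N\sigma)^{-1}\int\varphi_{z_i}f_1\,d\mu$. These variables are independent, $\mathbb EY_i=N^{-1}\int f_1\,d\mu$, and Lemma \ref{basic}(iii) gives
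\[
0\le Y_i\le\frac{C\delta^{n-1-\a}}{N\sigma}\le C\delta^\kappa .
\]
By \eqref{freed}, the inequality
\[
\int W_0f_1\,d\mu\le\int f_1\,d\mu+\delta^{\kappa/3}
\]
fails with probability at most $2\exp(-c\delta^{-\kappa/3})$. Write $\mu=g\mu_0$, where $g\in SO(n)$ and $\mu_0$ is fixed. Both integrals are Lipschitz functions of $g$, with constants bounded by a fixed power of $1/\delta$. A union bound over a net of polynomial size in $SO(n)$, together with $W\le W_0$, gives \eqref{c2}.

STEP 3. The integral $\int W_0f_2\,d\theta$ is the average of $N$ independent uniformly bounded variables with mean $\int f_2\,d\theta$. It therefore tends to this mean in probability. Also,
\[
\mathbb E\int(W_0-W)\,d\theta=\frac1N\sum_{i=1}^N\mathbb P(\chi_i=0)\le CN\delta^{n-1}\to0 .
\]
This gives \eqref{c3}.
\end{proof}

\subsection{Bohr sets}

The caps above occupy too little of the sphere to affect the volume of a body. Our second construction has no such limitation. It produces a positive definite function that behaves like the indicator of a set of small measure, and no great circle carries much more than its share of this set.

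In this subsection $N,q,r$ are fixed positive integers with
\begin{equation}\label{rq}
r^2>2n(q+1),
\end{equation}
$Q$ is a large integer, and $\lambda=Q^q$. Constants may depend on $N,q,r$, but not on $Q$. Given $\omega_1,\dots,\omega_N\in\bbr^n$ and $\ell\in\bbz^N$, we write $\omega_\ell=\sum_j\ell_j\omega_j$. For orthonormal $u,v\in\bbr^n$ and $1\le t_1,t_2\le\infty$, let
\begin{gather*}
T=T(u,v;t_1,t_2)=\{y\in\bbr^n:\ |y\cdot u|\le t_1,\ |y\cdot v|\le t_2\},\\
p(T)=\min(1,t_1/\lambda)\,\min(1,t_2/\lambda).
\end{gather*}

\begin{lemma}\label{count}
For all large $Q$ there are $\omega_1,\dots,\omega_N\in\lambda B$ such that, for all such sets $T$,
\begin{equation}\label{cnt}
\#\{\ell\in\bbz^N:\ \max_j|\ell_j|\le Q,\ \omega_\ell\in T\}\le CQ^{2r+1}\big(1+Q^Np(T)\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose the $\omega_j$ independently and uniformly in $\lambda B$, and first fix $T$. Call a set $J\subset\{1,\dots,N\}$ \emph{free} if $\sum_{j\in J}\ell_j\omega_j\notin2T$ for every nonzero integer vector $(\ell_j)_{j\in J}$ with $|\ell_j|\le2Q$. If $J$ is free, two vectors counted in \eqref{cnt} that agree outside $J$ must coincide. The left side of \eqref{cnt} is then at most $(2Q+1)^{N-|J|}$.

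Let $d$ be the largest integer, possibly negative, such that $d\le N$ and $Q^dp(T)\le Q^{-r}$. Start with $J=\emptyset$ and examine $j=1,\dots,N$ in turn, as long as $|J|<d$. Add $j$ to $J$ if the new set is free, and reject $j$ otherwise.

A rejection requires one of at most $(4Q+1)^d$ relations with $\ell_j\ne0$. Given the earlier vectors, each relation confines $\omega_j$ to a translate of $2T$, and so has probability at most $Cp(T)$. Thus each rejection has conditional probability at most $CQ^{-r}$. The probability of $r$ or more rejections is therefore at most $CQ^{-r^2}$.

Outside this event, the process ends with $|J|\ge\min(d,N-r)\ge d-r$, and the count is at most $CQ^{N-d+r}$. Either $d=N$, or $Q^{-d}<Q^{r+1}p(T)$ by maximality. In both cases \eqref{cnt} holds.

It remains to treat all $T$ at once. The vectors $\omega_\ell$ in question have length at most $H=NQ\lambda$, so we may assume $t_1,t_2\le H$. Take a $(1/H)$-net in the set of orthonormal pairs. If $(u',v')$ is a point of the net nearest to $(u,v)$, and $t_i'\in[2t_i,4t_i]$ is a power of $2$, then
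\[
T\cap HB\subset T'=T(u',v';t_1',t_2'),\qquad p(T')\le16\,p(T).
\]
There are at most $CH^{2n}\le CQ^{2n(q+1)}$ sets $T'$. By \eqref{rq}, with positive probability \eqref{cnt} holds for all of them.
\end{proof}

Fix such vectors $\omega_j$, and consider the Bohr sets
\[
\Omega_c=\{x\in\bbr^n:\ \operatorname{dist}(\omega_j\cdot x,\bbz)\le c/Q,\ \ j=1,\dots,N\},\qquad \Omega=\Omega_{1/2}.
\]
For orthonormal $u,v$ and $0\le s_1,s_2\le1$, let $A(s_1,s_2)$ be the area of the set
\[
\{(z_1,z_2)\in[-1,1]^2:\ s_1z_1u+s_2z_2v\in\Omega\}.
\]

\begin{lemma}\label{rect}
Suppose that $\tau=N/q\in(1,2)$. There is $C_0\ge1$ such that, with $\Lambda=C_0Q^{2r+1}$, for all orthonormal $u,v$ and $0<s_1,s_2\le1$,
\begin{equation}\label{area}
A(1,0)\le\Lambda\lambda^{-1},\qquad
A(s_1,s_2)\le\Lambda\lambda^{-\tau}s_1^{-1}s_2^{1-\tau}.
\end{equation}
\end{lemma}

\begin{proof}
The Fej\'er kernel $\Phi(t)=\sum_{|j|<Q}(1-|j|/Q)e^{2\pi ijt}$ is nonnegative, and $\Phi(t)\ge4Q/\pi^2$ if $\operatorname{dist}(t,\bbz)\le1/(2Q)$. Hence
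\[
\mathbf 1_\Omega(x)\le CQ^{-N}\prod_{j=1}^N\Phi(\omega_j\cdot x).
\]
Choose an integrable function $g\ge0$ on $\bbr$ with $g\ge1$ on $[-1,1]$ and $\hat g$ supported in $[-2\pi,2\pi]$. Put $x=s_1z_1u+s_2z_2v$, multiply the last inequality by $g(z_1)g(z_2)$, integrate over $\bbr^2$, and expand the product. The coefficients of the expansion lie in $[0,1]$, and only the frequencies $\omega_\ell\in T=T(u,v;1/s_1,1/s_2)$ contribute. Since $Q^{-N}=\lambda^{-\tau}$, Lemma \ref{count} gives
\[
A(s_1,s_2)\le CQ^{2r+1}\big(\lambda^{-\tau}+p(T)\big).
\]
For $(s_1,s_2)=(1,0)$ we have $p(T)=\lambda^{-1}$. For positive $s_1,s_2$ we have $p(T)\le(\lambda s_1)^{-1}(\lambda s_2)^{1-\tau}$ and $s_1^{-1}s_2^{1-\tau}\ge1$. Both estimates follow.
\end{proof}

\begin{theorem}\label{bohr}
Let $1<\a<n$, $0\le\gamma<1$, $0<s<1$ and $\e>0$. For every sufficiently small $\eta>0$ there is $h\in\D_e$ such that $0\le h\le1$, $Fh\ge0$, and
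\begin{equation}\label{hb}
\int h\,d\theta\ge\eta^{1+\e},\qquad
\int h^s\,d\mu\le\eta\quad\text{for all }\mu\in\M_{n-2+\gamma}.
\end{equation}
\end{theorem}

Here $\gamma$ need not be the fractional part of $\a$.

\begin{proof}
Put $\a_s=1+(\a-1)s$, and fix $\tau_0$ with $1<\tau_0<\min(\a_s,2-\gamma)$. For a large integer $q$, let $N=\lfloor\tau_0q\rfloor$ and let $r$ be the least positive integer satisfying \eqref{rq}. Since $r=O(\sqrt q)$, we can fix $q$ so that the numbers
\[
a_1=N-q-2r-2,\qquad a_2=N-q+2r+1
\]
satisfy $a_1>0$ and $a_2<(1+\e)a_1$. Then $1<\tau=N/q\le\tau_0$.

STEP 1 (definition of $h$). Choose an even $b\in C^\infty(\bbr)$ supported in $[-1/4,1/4]$ and a radial $E\in C^\infty(\bbr^n)$ supported in $B$. We require that both take values in $[0,1]$, equal $1$ at the origin, and have nonnegative Fourier transforms. Normalized convolution squares have these properties. Put
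\[
P(x)=\prod_{j=1}^N\sum_{i\in\bbz}b\big(Q(\omega_j\cdot x-i)\big)
=\sum_{\ell\in\bbz^N}c_\ell\,e^{2\pi i\,\omega_\ell\cdot x}.
\]
Then $0\le P\le\mathbf 1_{\Omega_{1/4}}$. The coefficients $c_\ell$ are nonnegative and summable, and $c_0=cQ^{-N}=c\lambda^{-\tau}$. Define
\[
f(x)=\int_0^\infty t^{\a-1}P(tx)E(tx)\,dt,\qquad x\ne0,
\]
and let $h$ be the restriction of $\lambda\Lambda^{-1}f$ to $S^{n-1}$.

The function $f$ is even, nonnegative, smooth, and homogeneous of degree $-\a$. Each function $x\mapsto P(tx)E(tx)$ has a nonnegative Fourier transform. By Fubini's theorem $f$ is a positive definite distribution, and \eqref{ft} gives $Fh\ge0$. For $\theta\in S^{n-1}$, the first inequality in \eqref{area} with $u=\theta$ gives $f(\theta)\le\Lambda/\lambda$. Hence $h\le1$.

STEP 2 (the mean value). The function $E_1(x)=|x|^{\a-n}E(x)$ is integrable, and $\hat E_1=c\,|\cdot|^{-\a}*\hat E\ge0$. By polar coordinates,
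\[
\int_{S^{n-1}}f\,d\theta=c\int_{\bbr^n}PE_1\,dx
=c\sum_\ell c_\ell\hat E_1(2\pi\omega_\ell)\ge c\,c_0\hat E_1(0).
\]
Consequently,
\begin{equation}\label{low}
\int h\,d\theta\ge c\lambda^{1-\tau}\Lambda^{-1}\ge cQ^{-a_2}.
\end{equation}

STEP 3 (great circles). Let $\delta=1/(4Q\lambda)$, and divide $[0,1]$ into the intervals $I_i=[(i-1)\delta,i\delta]$. Fix $\theta\in S^{n-1}$, and let $\mathcal I$ be the set of those $i$ for which the segment $I_i\theta$ meets $\Omega_{1/4}$. Since $|\omega_j|\le\lambda$, each such segment lies in $\Omega$. We have $f(\theta)\le\sum_{i\in\mathcal I}\delta(i\delta)^{\a-1}$. As $s<1$, this implies
\[
f(\theta)^s\le\delta^s\sum_{i\in\mathcal I}(i\delta)^{\a_s-1}
\le C\delta^{s-1}\int_0^1t^{\a_s-1}\mathbf 1_\Omega(t\theta)\,dt .
\]
Therefore
\[
h(\theta)^s\le CQ\lambda\int_0^1t^{\a_s-1}\mathbf 1_\Omega(t\theta)\,dt .
\]

A measure $\mu\in\M_{n-2+\gamma}$ lives on the great circle spanned by an orthonormal pair $u,v$ and has density $c|\theta\cdot v|^{-\gamma}$. Polar coordinates in the plane give
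\[
\int h^s\,d\mu\le CQ\lambda\int_{|y|\le1}|y|^{\a_s-2+\gamma}|y_2|^{-\gamma}\,
\mathbf 1_\Omega(y_1u+y_2v)\,dy .
\]
Split the disc into the regions $s_1/2<|y|\le s_1$, $s_2/2<|y_2|\le s_2$, where $s_2\le s_1\le1$ are powers of $2$. By \eqref{area}, such a region contributes to the last integral at most
\[
Cs_1^{\a_s-2+\gamma}s_2^{-\gamma}\,s_1s_2\,A(s_1,s_2)
\le C\Lambda\lambda^{-\tau}s_1^{\a_s-2+\gamma}s_2^{2-\gamma-\tau}.
\]
Since $\tau<2-\gamma$, summation over $s_2\le s_1$ gives at most $C\Lambda\lambda^{-\tau}s_1^{\a_s-\tau}$. Since $\tau<\a_s$, this is summable in $s_1$. Thus
\begin{equation}\label{up}
\int h^s\,d\mu\le CQ\Lambda\lambda^{1-\tau}\le C_1Q^{-a_1}.
\end{equation}

Given a small $\eta$, let $Q=\lceil(C_1/\eta)^{1/a_1}\rceil$. Then \eqref{up} is the second inequality in \eqref{hb}. By \eqref{low}, $\int h\,d\theta\ge c\eta^{a_2/a_1}$, and this exceeds $\eta^{1+\e}$ when $\eta$ is small.
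\end{proof}

\section{Classes of star bodies}

\subsection{The distance to Zhang's class}

Our first geometric result shows that a perturbation of negligible volume can make a body as expensive to cover from $\Z_{\a,n}$ as any prescribed larger body.

\begin{theorem}\label{cover}
Let $1<\a<n-1$ and $\e>0$. Let $K_0\in\KB_{\a,n}$, and let $D$ be any smooth body containing $K_0$. There is $K\in\KB_{\a,n}$ such that
\[
K_0\subset K\subset D,\qquad V(K)\le V(K_0)+\e,
\]
and every $L\in\Z_{\a,n}$ containing $K$ satisfies $V(L)\ge V(D)-\e$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{caps}, with a small $\e'$ in place of $\e$, to
\[
f_0=\rho_D^\a-\rho_{K_0}^\a,\qquad f_1=\rho_D^{n-\a},\qquad f_2=\rho_D^n,
\]
and define $K$ by $\rho_K^\a=\rho_{K_0}^\a+f_0h$. Then $K_0\subset K\subset D$. The function $F\rho_{K_0}^\a$ has a positive minimum. For small $\e'$, \eqref{c1} therefore gives $F\rho_K^\a>0$ and $V(K)\le V(K_0)+\e$.

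Let $K\subset L\in\Z_{\a,n}$. On the support of $W$ we have $\rho_L\ge\rho_K=\rho_D$. Using \eqref{c3}, then \eqref{c2} with \eqref{zhang}, and finally H\"older's inequality and \eqref{mass}, we obtain
\begin{align*}
V(D)-\e'&\le\int W\rho_D^n\,d\theta\le\int W\rho_D^{n-\a}\rho_L^\a\,d\theta\\
&\le\int\rho_D^{n-\a}\rho_L^\a\,d\theta+\e'\|\nu\|
\le\big(V(D)^{1-\a/n}+\e'\big)V(L)^{\a/n}.
\end{align*}
If $\e'$ is small enough, this implies $V(L)\ge V(D)-\e$.
\end{proof}

\begin{corollary}\label{dist}
Let $1<\a<n-1$. For every $R>1$,
\[
\sup\{d(K,\Z_{\a,n}):\ K\in\K_{\a,n},\ B\subset K\subset RB\}=R .
\]
The same equality holds with $d(K,\Z_{\a,n})$ replaced by the outer volume ratio
\[
\inf\{(V(L)/V(K))^{1/n}:\ K\subset L\in\Z_{\a,n}\}.
\]
Moreover, $\Z_{\a,n}$ is nowhere dense in $\K_{\a,n}$.
\end{corollary}

\begin{proof}
The outer volume ratio does not exceed $d(K,\Z_{\a,n})$, and the latter is at most $R$ because $B\in\Z_{\a,n}$. Theorem \ref{cover} with $K_0=B$ and $D=RB$ gives a body whose outer volume ratio is at least $((R^n-\e)/(1+\e))^{1/n}$. This proves both equalities.

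By Theorem \ref{rubin}, a nonempty open subset of $\K_{\a,n}$ contains some $K_0\in\KB_{\a,n}$. Apply Theorem \ref{cover} with $D=(1+t)K_0$, where $t$ is small and $2\e<V(D)-V(K_0)$. The resulting body $K$ lies in the same open set. It is not in $\Z_{\a,n}$, since otherwise we could take $L=K$. As $\Z_{\a,n}$ is closed, it is nowhere dense.
\end{proof}

\subsection{Sections and volumes}

The body in Theorem \ref{cover} still agrees with $K_0$ up to a set of small volume. We now show that even approximation in volume is impossible. Both theorems of this subsection rest on the following statement.

\begin{lemma}\label{body}
Let $1<\a<n$, $0<\beta<n-1$ and $\e>0$. For all sufficiently large $R$ there is $K\in\KB_{\a,n}$ such that $B\subset K\subset RB$,
\[
V(K)\ge R^{\beta-\e},\qquad
\int\rho_K^{n-\beta}\,d\mu\le1+\e\quad\text{for all }\mu\in\M_\beta .
\]
\end{lemma}

\begin{proof}
Put $m=n-\beta$ and $s=\min(1/2,m/\a)$, and let $\gamma$ be the fractional part of $\beta$. Choose $C_\e$ so that
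\[
(1+x)^{m/\a}\le1+\e/2+C_\e x^{m/\a}\qquad\text{for all }x\ge0 .
\]
Let $\eta=\e R^{-m}/(2C_\e)$, and take $h$ from Theorem \ref{bohr}, with a small $\e'$ in place of $\e$. Define $K$ by
\[
\rho_K^\a=1+(R^\a-1)h .
\]
Then $B\subset K\subset RB$ and $F\rho_K^\a\ge F1>0$. By Lemma \ref{basic}(iii), the bound $\int h^s\,d\mu\le\eta$ extends to all $\mu\in\M_\beta$. Since $h^{m/\a}\le h^s$, we get
\[
\int\rho_K^m\,d\mu\le1+\e/2+C_\e R^m\eta=1+\e .
\]

Averaging over rotations gives $\int h^s\,d\theta\le\eta$. Define $\vartheta\in(0,1)$ by $1=\vartheta s+(1-\vartheta)n/\a$. By H\"older's inequality,
\[
\eta^{1+\e'}\le\int h\,d\theta\le\eta^\vartheta\Big(\int h^{n/\a}\,d\theta\Big)^{1-\vartheta}.
\]
Since $\rho_K^\a\ge R^\a h$, it follows that
\[
V(K)\ge R^n\eta^{1+\e'/(1-\vartheta)}=c\,R^{\beta-m\e'/(1-\vartheta)},
\]
where $c>0$ does not depend on $R$. It suffices to take $\e'<\e(1-\vartheta)/m$ and $R$ large.
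\end{proof}

\begin{theorem}\label{overlap}
Let $1<\a<n$, $0<\beta<n-1$ and $\e>0$. There is $K\in\KB_{\a,n}$ such that
\[
\vol_n(K\cap L)\le\e\,\vol_n(K\cup L)\qquad\text{for every }L\in\Z_{\beta,n}.
\]
\end{theorem}

\begin{proof}
Lemma \ref{body} provides bodies $K\in\KB_{\a,n}$ of arbitrarily large volume with $\int\rho_K^{n-\beta}d\mu\le2$ for all $\mu\in\M_\beta$. For $L\in\Z_{\beta,n}$, formulas \eqref{zhang} and \eqref{mass}, with $\beta$ in place of $\a$, give
\[
V(K\cap L)\le\int\rho_K^{n-\beta}\rho_L^\beta\,d\theta\le2V(L)^{\beta/n}\le2V(K\cup L)^{\beta/n}.
\]
The right side is at most $2V(K)^{\beta/n-1}V(K\cup L)$, and $2V(K)^{\beta/n-1}\le\e$ once $V(K)$ is large.
\end{proof}

\begin{theorem}\label{sections}
Let $1<\a<n$ and $\e>0$, and let $m$ be an integer, $2\le m\le n-1$. For all sufficiently large $R$ there is $K\in\KB_{\a,n}$ such that $B\subset K\subset RB$,
\begin{equation}\label{sec}
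\vol_m(K\cap\xi)\le(1+\e)\vol_m(B\cap\xi)\qquad\text{for all }\xi\in G_{n,m},
\end{equation}
and $V(K)\ge R^{n-m-\e}$. On the other hand, every body $K\subset RB$ satisfying \eqref{sec} has $V(K)\le(1+\e)R^{n-m}$.
\end{theorem}

\begin{proof}
The set $\M_{n-m}$ consists of the uniform measures on the spheres $S^{n-1}\cap\xi$, $\xi\in G_{n,m}$. So \eqref{sec} means that $\int\rho_K^m\,d\mu\le1+\e$ for all $\mu\in\M_{n-m}$, and the first claim is Lemma \ref{body} with $\beta=n-m$. For the second, averaging \eqref{sec} over $\xi$ gives $\int\rho_K^m\,d\theta\le1+\e$. It remains to use $\rho_K^n\le R^{n-m}\rho_K^m$.
\end{proof}

\subsection{The range of $\a$}

We say that a family of bodies \emph{generates} $\K_{\a,n}$ if $\K_{\a,n}$ is the smallest class that contains the family and is closed under invertible linear maps, $\a$-radial sums and limits.

\begin{theorem}\label{range}
For $0<\a<n$ the following statements are equivalent.

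{\rm(a)} $\a\le1$ or $\a\ge n-1$.

{\rm(b)} $\K_{\a,n}=\Z_{\a,n}$.

{\rm(c)} The distance $d(K,\Z_{\a,n})$ is bounded on $\K_{\a,n}$.

{\rm(d)} There is $c>0$ such that every $K\in\K_{\a,n}$ admits $L\in\Z_{\a,n}$ with $\vol_n(K\cap L)\ge c\vol_n(K\cup L)$.

{\rm(e)} $\K_{\a,n}$ is generated by finitely many bodies.
\end{theorem}

\begin{proof}
Lemma \ref{basic}(ii) gives (a)$\Rightarrow$(b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate, and Theorem \ref{overlap} with $\beta=\a$ gives (d)$\Rightarrow$(a).

Under (a), it is known that the ball alone generates $\K_{\a,n}$; see \cite{GW}, \cite{KKYY} and \cite[Section 5]{Mi2}. Finally, assume (e). There is $R$ such that each generator satisfies $d(K,\Z_{\a,n})\le R$. By Lemma \ref{basic}(i), this inequality is preserved by the three operations. It therefore holds on all of $\K_{\a,n}$, which is (c).
\end{proof}

We close with three observations.

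1. Let $j,k\in\{1,\dots,n-1\}$. If $j=1$ or $k=n-1$, then $\K_{j,n}\subset\Z_{k,n}$, by \cite[Lemma 6.1]{GZ} and the proof of Lemma \ref{basic}(ii). In every other case Theorem \ref{overlap} applies. So for Koldobsky's and Zhang's classes there is either an exact inclusion or no approximation in volume at all.

2. If $K\in\Z_{n-m,n}$ satisfies \eqref{sec}, then \eqref{zhang} and \eqref{mass} give $V(K)\le(1+\e)^{n/m}$. This is a case of Zhang's comparison theorem \cite{Z}. In particular, Theorem \ref{sections} is false for $\a=1$. With $m=n-k$ and $\a=k\ge2$, Theorem \ref{sections} shows that the comparison theorem does not extend to $k$-intersection bodies with any constant depending on $n$ and $k$.

3. Koldobsky \cite{K2} proved that
\[
(\vol_nK)^{m/n}\le C\max_{\xi\in G_{n,m}}\vol_m(K\cap\xi)
\]
for convex $K\in\K_{\a,n}$, with $C$ depending only on $\a$ and $n-m$. By Theorem \ref{sections}, convexity cannot be dropped for any $\a>1$ and $2\le m\le n-1$. Our examples are necessarily non-convex when $R$ is large, because a convex body is within distance $\sqrt n$ of an ellipsoid. For the same reason, the proof of Theorem \ref{range} shows that the convex members of $\K_{\a,n}$ do not generate it when $1<\a<n-1$.

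\medskip

{\bf Problem.} Corollary \ref{dist} is exact, whereas Theorem \ref{sections} determines only the exponent. Can $R^{n-m-\e}$ in that theorem be replaced by $cR^{n-m}$, with $c>0$ independent of $R$?

\begin{thebibliography}{KKYY}

\bibitem[Fr]{Fr} D.~A. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. \textbf{3} (1975), 100--118.

\bibitem[GW]{GW} P. Goodey and W. Weil, \emph{Intersection bodies and ellipsoids}, Mathematika \textbf{42} (1995), 295--304.

\bibitem[GZ]{GZ} E. Grinberg and G. Zhang, \emph{Convolutions, transforms, and convex bodies}, Proc. London Math. Soc. (3) \textbf{78} (1999), 77--115.

\bibitem[KK]{KK} N.~J. Kalton and A. Koldobsky, \emph{Intersection bodies and $L_p$-spaces}, Adv. Math. \textbf{196} (2005), 257--275.

\bibitem[KKYY]{KKYY} N.~J. Kalton, A. Koldobsky, V. Yaskin and M. Yaskina, \emph{The geometry of $L_0$}, Canad. J. Math. \textbf{59} (2007), 1029--1049.

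\bibitem[KlK]{KlK} B. Klartag and A. Koldobsky, \emph{An example related to the slicing inequality for general measures}, J. Funct. Anal. \textbf{274} (2018), 2089--2112.

\bibitem[K1]{K1} A. Koldobsky, \emph{A functional analytic approach to intersection bodies}, Geom. Funct. Anal. \textbf{10} (2000), 1507--1526.

\bibitem[K2]{K2} A. Koldobsky, \emph{Slicing inequalities for subspaces of $L_p$}, arXiv:1310.8102.

\bibitem[Lu]{Lu} E. Lutwak, \emph{Intersection bodies and dual mixed volumes}, Adv. Math. \textbf{71} (1988), 232--261.

\bibitem[Mi1]{Mi1} E. Milman, \emph{Generalized intersection bodies}, J. Funct. Anal. \textbf{240} (2006), 530--567.

\bibitem[Mi2]{Mi2} E. Milman, \emph{Generalized intersection bodies are not equivalent}, Adv. Math. \textbf{217} (2008), 2822--2840.

\bibitem[R1]{R1} B. Rubin, \emph{Generalized cosine transforms and classes of star bodies}, arXiv:math/0602540.

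\bibitem[R2]{R2} B. Rubin, \emph{Intersection bodies and generalized cosine transforms}, Adv. Math. \textbf{218} (2008), 696--727.

\bibitem[TV]{TV} T. Tao and V. Vu, \emph{Inverse Littlewood--Offord theorems and the condition number of random discrete matrices}, Ann. of Math. (2) \textbf{169} (2009), 595--632.

\bibitem[Z]{Z} G. Zhang, \emph{Sections of convex bodies}, Amer. J. Math. \textbf{118} (1996), 319--340.

\end{thebibliography}

\end{document}
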